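# A Short Proof of the Automorphism Theorem for the Complex of Curves

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $\Sigma=\Sigma_{g,n}$ be a compact connected orientable surface of genus $g$ with $n\ge 0$ boundary components. Write $\mathcal S(\Sigma)$ for the set of isotopy classes of simple loops that are neither null-homotopic nor boundary parallel. Two distinct classes are *disjoint* if they have disjoint representatives. Harvey's complex of curves $\mathcal C(\Sigma)$ ([Ha]) has vertex set $\mathcal S(\Sigma)$, and its simplexes are the sets of pairwise disjoint classes. Its maximal simplexes are the pants decompositions, and they have dimension $d=3g+n-4$.

We give a short proof of the following theorem, due to Ivanov [Iv] for $g\geq 2$ and to Korkmaz [Ko] and Luo [Lu] in lower genus. The formulation is Luo's.

**Theorem.** *(a) If $d\ge 1$ and $(g,n)\ne(1,2)$, then every automorphism of $\mathcal C(\Sigma_{g,n})$ is induced by a homeomorphism of $\Sigma_{g,n}$.*

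*(b) An automorphism of $\mathcal C(\Sigma_{1,2})$ is induced by a homeomorphism provided that it preserves the set of separating classes.*

*(c) Some automorphism of $\mathcal C(\Sigma_{1,2})$ is induced by no homeomorphism.*

Much of the work in the known proofs goes into showing that a candidate homeomorphism agrees with the given automorphism on every class. Ivanov passes to arcs and ideal triangulations. Luo uses Harer's theorem on the homotopy type of $\mathcal C(\Sigma)$ to recognize the types of curves. He then glues homeomorphisms of two subsurfaces and checks the result with a multiplicative structure on $\mathcal S(\Sigma)$. Aramayona and Leininger ([AL1], [AL2]) build finite rigid sets, separately for several ranges of $(g,n)$, and enlarge them using generators of the mapping class group. The closest proof to ours is that of Shackleton [Sh], who also treats embeddings. After a study of adjacency graphs and minimal intersections, he obtains by induction a family of homeomorphisms for each curve and matches these families with one another.

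We first prove a uniqueness statement directly: *an automorphism is the identity if it fixes every class that intersects at most one curve of a given pants decomposition* (proposition 4.1). This reduces formally to the 5-holed sphere, where it follows from a parity argument: an arc has two ends, while a Farey triangle has three sides (proposition 3.3). The theorem then follows by cutting the surface along a single curve. We need no generators of the mapping class group and no knowledge of the kernel of its action, and there are no local homeomorphisms to match. The only global fact about $\mathcal C(\Sigma)$ that we quote is its connectivity.

Several ideas are borrowed. Recognizing separating curves by their links and small intersections by pentagons goes back to Ivanov. The isomorphism in lemma 2.1 with its consequence (c), lemma 2.2, and the pentagon criterion in lemma 3.1(a) are in [Lu]; all are proved afresh here. The induction by cutting along a curve is as in [Sh], and so is the idea of spreading an identity along edges; compare also [Sc]. Proposition 4.1 is modelled on Tits' rigidity theorem for spherical buildings ([Ti], theorem 4.1.1). The contribution of this paper is the parity argument and the reduction of the theorem to it.

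In §2 we collect the standard facts, prove part (c), and show that the types of curves are preserved. The 5-holed sphere is treated in §3 and the uniqueness statement in §4. Parts (a) and (b) are proved in §5.

## §2. Preliminaries

### 2.1. Notations and conventions

Homeomorphisms may reverse orientation and permute boundary components. A map *fixes* a set if it fixes each element. We use freely the change of coordinates principle and geodesic representatives of loops and arcs ([FM], chapter 1). The geometric intersection number is written $I(\alpha,\beta)$. On a surface of genus zero, $\alpha\perp_0\beta$ means $I(\alpha,\beta)=2$. The link of a simplex $R$ is $\operatorname{lk}(R)$. The *star* $\operatorname{st}(\alpha)$ consists of $\alpha$ and the classes disjoint from it.

A *boundary class* is one that bounds a 3-holed sphere together with two components of $\partial\Sigma$. All other separating classes are called *dividing*.

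When convenient, we collapse each boundary component to a marked point. This changes neither the complex nor the set of automorphisms induced by homeomorphisms. An *arc* is an embedded path that joins two distinct marked points and contains no others. A boundary class surrounds an arc. On $\Sigma_{0,5}$ and $\Sigma_{1,2}$ this arc is unique up to isotopy; we let it represent the class and call its endpoints the *ends* of the class. On $\Sigma_{0,5}$ every class is a boundary class, and two classes are disjoint exactly when they are represented by disjoint arcs, endpoints included.

For a boundary class $\alpha$, let $\tau_\alpha$ be the half twist about its arc. For a non-separating class $\alpha$, let $\tau_\alpha$ be the Dehn twist. In both cases $\tau_\alpha$ fixes $\operatorname{st}(\alpha)$.

### 2.2. Basic properties of the curve complex

We use three standard facts.

**(F1) Links.** The link of a simplex $R$ is the join of the complexes $\mathcal C(V)$, where $V$ runs over the components of $\Sigma$ cut along $R$. Here $\mathcal C(V)$ is empty exactly when $V\cong\Sigma_{0,3}$. No $\mathcal C(V)$ is itself a join of two non-empty complexes, since any two disjoint classes in $V$ are both intersected by a third.

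**(F2) Connectivity** ([FM], theorem 4.3). If $d\ge1$, then $\mathcal C(\Sigma)$ is connected.

**(F3) Slopes** ([De]; [FM], §2.2 and §4.1). On a flat torus with one marked point, the classes correspond bijectively to the directions of closed geodesics. The same holds on a *pillowcase*, that is, a flat sphere with four marked cone points of angle $\pi$, or equivalently the quotient of a flat torus by $\pm1$. There a straight arc is surrounded by the class of the same direction. In this way $(\mathcal S(\Sigma_{0,4}),\perp_0)$ is identified with the Farey graph on $\mathbf Q\cup\{\infty\}$, in which $p/q$ and $p'/q'$ are neighbors when $pq'-p'q=\pm1$. This graph is connected, each vertex lies in a triangle, and its automorphism group is $PGL(2,\mathbf Z)$.

The neighbors of $\infty$ are the integers, the stabilizer of $\infty$ consists of the maps $x\mapsto\pm x+k$, and the half twist about an arc of slope $\infty$ is a translation by $\pm1$. Therefore:

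1. Every automorphism of the Farey graph is induced by a homeomorphism fixing a prescribed marked point. (Take a linear map with that point as origin.)
2. An automorphism that fixes a vertex and two of its neighbors is the identity.
3. The powers of a half twist about $\alpha$ act transitively on the neighbors of $\alpha$.

We refer to these statements as (F3.1), (F3.2) and (F3.3).

**Lemma 2.1.** *Let $q$ be a marked point of $\Sigma_{0,5}$. There is an isomorphism $L:\mathcal C(\Sigma_{0,5})\to\mathcal C(\Sigma_{1,2})$ with the following properties.*

*(a) $L(\alpha)$ is separating if and only if $q$ is an end of $\alpha$.*

*(b) If a homeomorphism $h$ fixes $q$, then $LhL^{-1}$ is induced by a homeomorphism. If $L(\alpha)$ is non-separating, then $L\tau_\alpha L^{-1}=\tau_{L(\alpha)}$.*

*Proof.* Let $f:T\to S^2$ be the double cover branched over the four marked points other than $q$, and let $\iota$ be the covering involution. The torus $T$, with the two points of $f^{-1}(q)$ marked, is $\Sigma_{1,2}$.

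Let $a$ be an arc representing $\alpha$. If $q$ is an end of $a$, then $f^{-1}(a)$ is an arc, and it represents a separating class. Otherwise $f^{-1}(a)$ is a non-separating loop. Let $L(\alpha)$ be the class so obtained; it is well defined because isotopies lift. Disjoint arcs have disjoint preimages. These represent distinct classes, since either one is an arc and the other a loop, or they are loops cutting $T$ into two annuli with one marked point in each. So $L$ sends edges to edges.

We claim that $L$ maps $\operatorname{lk}(\alpha)$ bijectively onto $\operatorname{lk}(L(\alpha))$. Cut $S^2$ along $a$ and $T$ along $f^{-1}(a)$, and collapse each new boundary circle to a marked point. Give the lower surface a pillowcase metric and pull it back. If $q$ is an end of $a$, the upper surface becomes a flat torus with one marked point. Otherwise it becomes a flat sphere whose cone points are its four marked points, each of angle $\pi$, so it is a pillowcase. Closed geodesics occur in the same directions upstairs and downstairs, and taking preimages of straight arcs preserves directions. The claim follows from (F3). By the claim and (F2), $L$ is onto.

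Now give $T-f^{-1}(q)$ an $\iota$-invariant complete hyperbolic metric of finite area. Represent each non-separating class by its closed geodesic, and each separating class by its geodesic arc between the two cusps. Since $L$ is onto, this geodesic is isotopic to some $f^{-1}(a)$, which $\iota$ maps to itself with its direction reversed. By uniqueness of geodesics, $\iota$ does the same to the geodesic. The geodesic is therefore the full preimage of an arc in $S^2$. This defines a map $D:\mathcal S(\Sigma_{1,2})\to\mathcal S(\Sigma_{0,5})$ with $LD=\mathrm{id}$. It sends edges to edges, because disjoint classes have disjoint geodesics.

If $\alpha$ lies in the image of $D$ and $\beta\in\operatorname{lk}(\alpha)$, then $\beta$ and $DL(\beta)$ both lie in $\operatorname{lk}(\alpha)$ and have the same image under $L$. So $\beta=DL(\beta)$. By (F2), $D$ is onto, and hence $L$ is an isomorphism with inverse $D$.

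Property (a) holds by construction. A homeomorphism fixing $q$ permutes the branch points and so lifts to $T$. The half twist about an arc joining two branch points lifts to the Dehn twist about its preimage ([FM], §9.4). This gives (b). $\square$

*Proof of part (c) of the theorem.* Any two classes on $\Sigma_{0,5}$ are related by a homeomorphism. Conjugating by $L$, we obtain an automorphism of $\mathcal C(\Sigma_{1,2})$ that takes a separating class to a non-separating one. No homeomorphism does this. $\square$

**Lemma 2.2.** *If $d\ge2$, then every automorphism $\phi$ of $\mathcal C(\Sigma)$ preserves each of the three sets of dividing, boundary and non-separating classes.*

*Proof.* By (F1), a class is dividing exactly when its link is a join of two non-empty complexes. So dividing classes are preserved. It remains to rule out, for an arbitrary $\phi$, that $\alpha$ is non-separating while $\phi(\alpha)$ is a boundary class. In that case $g\ge1$ and $n\ge2$.

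Choose $\beta$ so that $\alpha$, $\beta$ and two components of $\partial\Sigma$ bound a 4-holed sphere $W$. Then $\beta$ is non-separating, and $\beta\neq\alpha$ because $\Sigma\not\cong\Sigma_{1,2}$. A class in $W$ either cuts off the two components of $\partial\Sigma$ or is non-separating in $\Sigma$. Thus $\mathcal C(W)$ contains no dividing class of $\Sigma$.

Since $\phi(\alpha)$ is a boundary class and $\phi(\beta)$ is not dividing, cutting along both leaves only one component other than 3-holed spheres. So the link of $\{\phi(\alpha),\phi(\beta)\}$ is not a join. The same is then true of the link of $\{\alpha,\beta\}$, which must therefore equal $\mathcal C(W)$. Hence neither link contains a dividing class.

On the other hand, there is a 1-holed torus whose boundary misses $\phi(\alpha)$ and $\phi(\beta)$. Indeed, choose it outside the 3-holed spheres that these classes cut off, and containing $\phi(\beta)$ if $\phi(\beta)$ is non-separating. Its boundary is dividing because $d\ge2$. This is a contradiction. $\square$

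## §3. Pentagons in $\mathcal C(\Sigma_{0,5})$

In this section $\Sigma=\Sigma_{0,5}$. The link of a vertex is the set of classes in a 4-holed sphere, so it is a Farey graph under $\perp_0$. A *pentagon* is a cyclic sequence of five distinct classes in which consecutive classes are disjoint. For example, the five segments of a circle through the marked points form a pentagon when suitably ordered.

**Lemma 3.1.** *(a) Two non-consecutive vertices of a pentagon have exactly one common end and are related by $\perp_0$.*

*(b) Suppose $\alpha$ and $\beta$ are disjoint, $\beta'\in\operatorname{lk}(\alpha)$ and $\gamma\in\operatorname{lk}(\beta)$, with $\beta'\perp_0\beta$ and $\gamma\perp_0\alpha$. Then there is a unique $\gamma'$ such that $(\beta',\alpha,\beta,\gamma,\gamma')$ is a pentagon.*

*Proof.* (a) Let the pentagon be $(\alpha_0,\dots,\alpha_4)$, with indices mod 5. Any three vertices include two consecutive ones, so a marked point is an end of at most two vertices. The classes $\alpha_{i-1}$ and $\alpha_{i+1}$ both avoid the ends of $\alpha_i$, so they have a common end $p_i$. It follows that $p_0,\dots,p_4$ are distinct and that the ends of $\alpha_i$ are $p_{i-1}$ and $p_{i+1}$. This proves the first assertion.

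By symmetry it remains to show $\alpha_1\perp_0\alpha_4$. Choose representative arcs $a_i$ in general position, with consecutive arcs disjoint. Follow $a_2$ from $p_3$ until it first meets $a_0$, possibly at $p_1$, and call this segment $s$. Follow $a_3$ from $p_2$ until it first meets $a_0$, and call this segment $t$.

The complement of the tree $a_0\cup s$ is an open disc that contains $a_1$ and has only the two marked points $p_0,p_2$. So every arc in this disc represents $\alpha_1$. Likewise every arc in the complement of $a_0\cup t$ represents $\alpha_4$. Since $s$ and $t$ are disjoint, $a_0\cup s\cup t$ is also a tree. Across its complementary disc we can join $p_0$ to $p_2$ and to $p_3$ by two arcs that meet only at $p_0$. These arcs represent $\alpha_1$ and $\alpha_4$, so $I(\alpha_1,\alpha_4)=2$.

(b) Homeomorphisms act transitively on ordered pairs of disjoint arcs, so there is a pentagon $(\beta_0',\alpha,\beta,\gamma_0,\gamma_0')$. By (a) and (F3.3), a power of $\tau_\beta$ takes $\beta'_0$ to $\beta'$, and it fixes $\alpha,\beta,\gamma_0$. Next, a power of $\tau_\alpha$ takes $\gamma_0$ to $\gamma$, and it fixes $\beta',\alpha,\beta$. This proves existence.

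For uniqueness, note that $\beta'$ and $\gamma$ are distinct classes in the 4-holed sphere bounded by $\gamma'$. They fill it, so $\gamma'$ is the only class disjoint from both. $\square$

By the lemma, two classes in $\operatorname{lk}(\alpha)$ are related by $\perp_0$ exactly when they are non-consecutive vertices of a pentagon. This gives the following.

**Corollary 3.2.** *An automorphism $\phi$ of $\mathcal C(\Sigma_{0,5})$ restricts to an isomorphism of Farey graphs $\operatorname{lk}(\alpha)\to\operatorname{lk}(\phi(\alpha))$ for each $\alpha$.*

**Proposition 3.3.** *An automorphism $\phi$ of $\mathcal C(\Sigma_{0,5})$ that fixes $\operatorname{st}(\alpha)$ is a power of $\tau_\alpha$. If it also fixes the star of a class disjoint from $\alpha$, it is the identity.*

*Proof.* Call an ordered pair $(\alpha,\beta)$ of disjoint classes *good* for $\phi$ if $\phi$ fixes $\operatorname{st}(\alpha)$ and also fixes some $\gamma\in\operatorname{lk}(\beta)$ with $\gamma\perp_0\alpha$. We show that an automorphism with a good pair is the identity.

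*Step 1. If $(\alpha,\beta)$ is good, so is $(\alpha,\beta')$ for every $\beta'\in\operatorname{lk}(\alpha)$.* Since the Farey graph is connected, we may assume $\beta'\perp_0\beta$. Let $\gamma'$ be given by lemma 3.1(b). As $\phi$ fixes $\beta',\alpha,\beta,\gamma$, it fixes $\gamma'$. Moreover $\gamma'\in\operatorname{lk}(\beta')$, and $\gamma'\perp_0\alpha$ by lemma 3.1(a).

*Step 2. If $(\alpha,\beta)$ is good, so is $(\beta,\alpha)$.* Take a Farey triangle $\beta,\beta',\beta''$ in $\operatorname{lk}(\alpha)$. Carry out the construction of step 1 along its three sides,
$$\beta\to\beta'\to\beta''\to\beta .$$
This produces classes $\gamma,\gamma',\gamma'',\gamma'''$ fixed by $\phi$. Each has exactly one end in common with $\alpha$. Each is disjoint from the next, so the common end alternates between the two ends of $\alpha$. There are three steps, and therefore $\gamma'''\ne\gamma$.

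Thus, in the Farey graph $\operatorname{lk}(\beta)$, the map $\phi$ fixes $\alpha$ and two distinct neighbors $\gamma,\gamma'''$ of $\alpha$. By corollary 3.2 and (F3.2), it fixes $\operatorname{st}(\beta)$. It also fixes $\beta'$, so $(\beta,\alpha)$ is good.

By the two steps and (F2), if one pair is good then all pairs are good, and $\phi$ is the identity. This proves the second assertion. For the first, take any $\beta\in\operatorname{lk}(\alpha)$. By corollary 3.2, $\phi$ permutes the Farey neighbors of $\alpha$ in $\operatorname{lk}(\beta)$. By (F3.3), some $\tau_\alpha^{-k}\phi$ fixes one of them. Then $(\alpha,\beta)$ is good for $\tau_\alpha^{-k}\phi$, so $\phi=\tau_\alpha^k$. $\square$

## §4. A Rigidity Property of the Automorphisms of $\mathcal C(\Sigma)$

In this section $d\ge1$. For a maximal simplex $P$, put
$$E(P)=\bigcup_{\alpha\in P}\operatorname{lk}(P-\{\alpha\}).$$
This is the set of classes that intersect at most one member of $P$. It contains $P$.

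**Proposition 4.1.** *If an automorphism $\phi$ of $\mathcal C(\Sigma)$ fixes $E(P)$ for one maximal simplex $P$, then $\phi$ is the identity.*

*Proof.* We first show that $\phi$ fixes $K=\operatorname{lk}(P-\{\alpha,\beta\})$ for any distinct $\alpha,\beta\in P$. The map $\phi$ preserves the 1-dimensional complex $K$, and by hypothesis it fixes the stars of $\alpha$ and $\beta$ in $K$. If $K$ is a join of two 0-dimensional complexes, these two stars contain every vertex. Otherwise $K$ is $\mathcal C(\Sigma_{0,5})$ or $\mathcal C(\Sigma_{1,2})$ by (F1), and we apply proposition 3.3, through lemma 2.1 in the second case.

Call two maximal simplexes *adjacent* if they differ in one vertex. Suppose $P'$ is obtained from $P$ by replacing $\alpha$ with $\alpha'$. Then $\operatorname{lk}(P'-\{\alpha'\})=\operatorname{lk}(P-\{\alpha\})$, and for every other $\beta\in P'$ we have
$$\operatorname{lk}(P'-\{\beta\})\subset\operatorname{lk}(P-\{\alpha,\beta\}).$$
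So $\phi$ fixes $E(P')$ as well.

It remains to see that any two maximal simplexes are joined by a chain of adjacent ones. We prove this in the link of every non-maximal simplex, including the empty simplex, by induction on the dimension of the link. In dimension zero it is trivial. In positive dimension, maximal simplexes with a common vertex are joined by a chain, by the induction hypothesis applied to the link of that vertex. This suffices, because the complex in question is connected by (F1) and (F2). $\square$

**Corollary 4.2.** *Let $\alpha$ be a non-separating class if $g\ge1$, and a boundary class if $g=0$. An automorphism $\phi$ of $\mathcal C(\Sigma)$ that fixes $\operatorname{st}(\alpha)$ is a power of $\tau_\alpha$.*

*Proof.* Choose a separating class $\delta$ that cuts off a subsurface $X$ containing the support of $\tau_\alpha$, where $X\cong\Sigma_{1,1}$ if $g\geq1$ and $X\cong\Sigma_{0,4}$ if $g=0$. Extend $\{\alpha,\delta\}$ to a maximal simplex $P$. Then $\operatorname{lk}(P-\{\alpha,\delta\})=\mathcal C(V)$, where $V$ is obtained from $X$ by attaching a 3-holed sphere along $\delta$. So $V\cong\Sigma_{1,2}$ or $V\cong\Sigma_{0,5}$.

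The map $\phi$ preserves $\mathcal C(V)$ and fixes the star of $\alpha$ in it. By proposition 3.3 and lemma 2.1(b), it agrees on $\mathcal C(V)$ with some $\tau_\alpha^k$. Now $\tau_\alpha^{-k}\phi$ fixes $\mathcal C(V)$, which contains $\operatorname{lk}(P-\{\alpha\})$. It also fixes $\operatorname{st}(\alpha)$, which contains the rest of $E(P)$. By proposition 4.1 it is the identity. $\square$

## §5. Proof of the Main Theorem

Part (c) was proved in §2. We prove (a) and (b) together by induction on $d$. Let $\phi$ be the given automorphism. We are free to compose it with homeomorphisms.

*Case 1. $\Sigma=\Sigma_{0,5}$.* We may assume that $\phi$ fixes a class $\alpha$. By corollary 3.2 and (F3.1), its action on $\operatorname{lk}(\alpha)$ is induced by a homeomorphism of the 4-holed sphere bounded by $\alpha$ that preserves the boundary component $\alpha$. Extend this over the remaining 3-holed sphere to a homeomorphism $h$ of $\Sigma$. Then $h^{-1}\phi$ fixes $\operatorname{st}(\alpha)$, so $\phi=h\tau_\alpha^k$ by proposition 3.3.

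*Case 2. $\Sigma=\Sigma_{1,2}$ and $\phi$ preserves the separating classes.* By case 1, $L^{-1}\phi L$ is induced by a homeomorphism $h$ of $\Sigma_{0,5}$. By lemma 2.1(a), $h$ preserves the set of classes with an end at $q$. Since $q$ is the only end common to all of them, $h(q)=q$. By lemma 2.1(b), $\phi$ is induced by a homeomorphism.

*Case 3. $d\ge2$.* Take $\alpha$ as in corollary 4.2. By lemma 2.2 we may assume $\phi(\alpha)=\alpha$. Cut $\Sigma$ along $\alpha$, and discard the 3-holed sphere if $g=0$. The resulting surface $\Sigma'$ is $\Sigma_{g-1,n+2}$ or $\Sigma_{0,n-1}$, and $\phi$ acts on the complex $\mathcal C(\Sigma')=\operatorname{lk}(\alpha)$ of dimension $d-1$.

We have $\Sigma'\cong\Sigma_{1,2}$ only when $\Sigma=\Sigma_{2,0}$. In that case the separating classes of $\Sigma'$ are exactly those that are dividing in $\Sigma$, so $\phi$ preserves them. Hence the induction hypothesis always applies, and gives a homeomorphism $h$ of $\Sigma'$ that agrees with $\phi$ on $\operatorname{lk}(\alpha)$.

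Let $A$ be the set of boundary components of $\Sigma'$ that come from $\alpha$. It has one element if $g=0$ and two otherwise. We claim that $h(A)=A$. Consider a boundary class of $\Sigma'$ that cuts off a pair $B$ of boundary components. Viewed in $\Sigma$, this class is

- a boundary class, if $A\cap B=\emptyset$;
- non-separating, if $A$ has two elements and exactly one of them lies in $B$;
- dividing, if $A\subset B$, since it then cuts off a $\Sigma_{1,1}$ or a $\Sigma_{0,4}$ and $d\ge2$.

By lemma 2.2, $h$ permutes the pairs $B$ that contain $A$. The intersection of these pairs is $A$, which proves the claim.

If $g=0$, extend $h$ over the discarded 3-holed sphere. If $g\geq1$, then $h$ either preserves the boundary orientations of both circles in $A$ or reverses both. So, after an isotopy in a collar, it respects the identification of these circles. In either case we obtain a homeomorphism $H$ of $\Sigma$ such that $H^{-1}\phi$ fixes $\operatorname{st}(\alpha)$. By corollary 4.2, $\phi=H\tau_\alpha^k$ for some integer $k$. $\square$
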